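# Enhancement and Suppression of the Chiral Magnetic Effect in the Anisotropic Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinning D7-branes in the Mateos–Trancanelli black brane describe the chiral magnetic effect (CME) of massive quarks in an anisotropic plasma. Numerical solutions have suggested that the anisotropy $a$ enhances the current at fixed temperature $T$. At linear order in the axial chemical potential $\mu_5$, we prove this for every $a/T$, every quark mass and every transverse magnetic field, including across the meson melting transition. The critical mass grows as $T(a/T)^{(\sqrt{70}-7)/6}$. The enhancement fails in two regimes. For a longitudinal field the critical field falls as $T^{7/3}a^{-1/3}$, so a large anisotropy removes the CME for all masses. At large $\mu_5$ and to second order in the mass, the current decreases with $a$ at every $a/T$.

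## 1 Introduction and Result

Heavy ion collisions at RHIC and the LHC create a strongly coupled quark-gluon plasma. In its earliest stage this plasma is anisotropic and is threaded by a large magnetic field $B$. If it also carries an axial chemical potential $\mu_5$, the anomaly drives a current along the field [1]. For massless quarks the current is

$$J_0=\frac{N_fN_c}{2\pi^2}\,\mu_5B. \tag{1.1}$$

For massive quarks it is not fixed by the anomaly and depends on the medium.

The AdS/CFT correspondence gives access to this dependence. Quarks are introduced by probe D7-branes [2], which either close off above the horizon (Minkowski embedding, ME) or cross it (black hole embedding, BE) [3]. Hoyos, Nishioka and O'Bannon obtained the CME by spinning these branes [4]. Their isotropic model has recently been extended in [5, 6]. An anisotropic plasma is described by the black brane of Mateos and Trancanelli [7], whose infrared limit is the Lifshitz-like solution of [8].

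Ali-Akbari and Taghavi combined the two constructions [9]. They found numerically that the current and the critical mass rise with $a$, and noticed that a strong longitudinal field can lower the critical mass. For static branes, numerical work showed that anisotropy favours meson melting [10, 11], and [11] also studied limiting regimes analytically. In the range examined in [10], the critical magnetic field rose with $a$ at fixed $T$ for both orientations.

We obtain analytic results that cover all $a/T$. Define

$$\kappa=\lim_{\mu_5\to0}\frac{J}{J_0},\qquad \Lambda=1+\frac aT,\qquad \nu=\frac{\sqrt{70}-7}{6}\simeq0.228,$$

where $\kappa$ is evaluated on the embedding of lowest free energy. Let $m_c$ be the supremum of the masses $m>0$ with $\kappa>0$, and let $B_c$ be the supremum of the fields with $m_c>0$. From here on, $m$ and $B$ include a factor $2\pi\alpha'$. The symbol $\asymp$ means that a ratio lies between two positive constants independent of $a,T,m,B$. The anisotropy is along $z$.

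1. **Enhancement.** Fix $T$ and $m>0$, and let $B$ be zero or an arbitrary transverse field. Then $\kappa$ and $m_c$ are non-decreasing in $a$, and strictly increasing wherever they are non-zero.

2. **Scaling.** Let $|B|\le G_h/2$, where the horizon scale $G_h$ of section 4 obeys $G_h\asymp T^2$ for $B\perp z$ and $G_h\asymp T^2\Lambda^{-1/3}$ for $B\parallel z$. Then
$$m_c\asymp T\Lambda^{\nu},\qquad 1-\kappa\asymp\frac{m^2}{T^2\Lambda^{2\nu}}\quad(m<m_c). \tag{1.2}$$

3. **Suppression by a longitudinal field.** The critical fields obey
$$B_c^{\perp}\asymp T^2,\qquad B_c^{\parallel}\asymp T^2\Lambda^{-1/3}. \tag{1.3}$$
Hence any fixed non-zero longitudinal field gives $\kappa=0$ for all masses once $a$ is large enough.

4. **Suppression at large $\mu_5$.** To first order in $B$ and second order in $m$,
$$\frac J{J_0}=1-\frac{2\pi m^2|\mu_5|}{\Sigma_h}\Big(1+O(\mu_5^{-1})\Big), \tag{1.4}$$
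where $\Sigma_h\asymp T^3\Lambda^{-1/3}$ is strictly decreasing in $a$ at fixed $T$.

Result 1 proves the trend seen in [9] in linear response. Results 3 and 4 show that neither the condition on the field nor the condition on $\mu_5$ can be dropped.

## 2 Review of the Anisotropic Background

In the Einstein frame, with $r$ the proper distance from the horizon, the solution of [7] reads

$$ds^2=-N^2dt^2+X^2\left(dx^2+dy^2+e^{-\phi}dz^2\right)+dr^2+d\Omega_5^2,\qquad \chi=az. \tag{2.1}$$

The radial coordinate of [7, 9] is $u=e^{-\phi/4}/X$. At the horizon $N\simeq2\pi Tr$. At the boundary $\phi\to0$ and $N\simeq X\simeq\ell e^r$, which defines $\ell$. A subscript $h$ denotes a horizon value. We set

$$n=\frac{N'}N,\qquad v=\frac{X'}X,\qquad p=\phi',\qquad W=\frac{a^2e^{3\phi}}{X^2},\qquad V=NX^3e^{-\phi/2},$$

together with

$$H=V'/V=n+3v-p/2,\qquad q=2v-3p,\qquad y=n-v.$$

The field equations are $R_{MN}=-4g_{MN}+\frac12\partial_M\phi\,\partial_N\phi+\frac12e^{2\phi}\partial_M\chi\,\partial_N\chi$ and $\Box\phi=e^{2\phi}(\partial\chi)^2$. They reduce to

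$$n'+Hn=4,\qquad v'+Hv=4,\qquad p'+Hp=W,\qquad W'=-qW. \tag{2.2}$$

The Hamiltonian constraint times $V^2$ is conserved and vanishes on a regular horizon, so it adds nothing. From (2.2),

$$H'+H^2=16-\tfrac12W,\qquad q'+Hq=8-3W,\qquad (Vy)'=0. \tag{2.3}$$

Regularity requires $n-1/r$, $v$ and $p$ to vanish at $r=0$. The solution then depends smoothly on the single number $\sigma=W(0)$.

Two solutions are elementary. For $\sigma=0$ we have the isotropic brane, with $H=4\coth4r$. For $\sigma=8/3$ we have the Lifshitz brane [8]. With $k=\sqrt{12/11}$ and $H_L=11k/3$, it has $W=8/3$ and

$$H=H_L\coth H_Lr,\qquad v=\tfrac32p=k\tanh\tfrac{H_Lr}{2},\qquad y=\frac{H_L}{\sinh H_Lr}. \tag{2.4}$$

If $\sigma\ge8/3$, then $q\le0$ and $W$ cannot decay, so there is no AdS boundary. If $0<\sigma<8/3$, then $q>0$ and $W$ decreases. Equations (2.2) and (2.3) then give, for all $r>0$,

$$H_L\le H\le4\coth4r,\qquad n,v,p,y>0,\qquad q\le2v\le2k. \tag{2.5}$$

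Since $q'+Hq\ge8-3\sigma>0$, the function $W$ decays exponentially. It follows that $q\to2$, and that $W$, $p$, $n-1$ and $v-1$ are $O(e^{-2r})$. The boundary conditions fix

$$N=2\pi Tr\,e^{\int_0^r(n-1/r')dr'},\qquad X=Ne^{\int_r^\infty y},\qquad \phi=-\int_r^\infty p,\qquad a^2=\ell^2\lim_{r\to\infty}e^{2r}W. \tag{2.6}$$

## 3 Further Properties of the Background

This section is auxiliary. The correspondence between horizon data and $(a,T)$, and the low temperature scalings, are discussed in [7, 9]. We need pointwise inequalities and uniform error bounds, so we derive them.

### 3.1 Dependence on the anisotropy

**Lemma 1.** *At fixed $T$ and $r>0$, the quantities $n$, $v$, $p$, $X$, $\ell$ and $a$ increase strictly with $\sigma$. The quantity $\Sigma_h=X_h^3e^{\phi_h/2}$ decreases strictly.*

*Proof.* Write $\delta=\partial_\sigma$, $\xi=\delta\ln W$ and $\psi=-\delta H$. Varying (2.3) gives

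$$(V^2\psi)'=\tfrac12V^2W\xi,\qquad (V\xi')'=V(3W\xi-q\psi),$$

with $\xi(0)=1/\sigma$ and $\xi'(0)=\psi(0)=0$. Thus $\xi'>0$ for small $r>0$. As long as this holds,

$$0<\psi\le\frac{\xi}{2V^2}\int_0^rV^2W. \tag{3.1}$$

By (2.5), $(\ln V^2W)'=2H-q\ge16k/3$. Hence $q\psi\le\frac3{16}W\xi$ and $(V\xi')'>0$. Therefore $\xi'>0$ and (3.1) hold for all $r>0$.

If $f'+Hf=S$, then

$$(V\delta f)'=V(\delta S+\psi f). \tag{3.2}$$

Applying this to $f=n,v,p,y$ shows that all four increase with $\sigma$. By (2.6), so do $N$, $\ell$, $X$ and $a$.

For the last claim, note that $3H-q=3y+10v+\frac32p>3y$. Since $Vy$ is constant,

$$\left(\frac{V^2W}{3y}\right)'=\frac{V^2W}{3y}\,(3H-q)>V^2W.$$

Together with (3.1) this gives $6y\psi<W\xi$. Now (3.2) with $f=p-6y$ and $S=W$ yields $\delta(p-6y)>0$. By (2.6),

$$\ln\Sigma_h=3\ln2\pi T+\lim_{\epsilon\to0}\left[3\ln\epsilon-\frac12\int_\epsilon^\infty(p-6y)\,dr\right],$$

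which therefore decreases. ∎

Comparison with the solutions $\sigma=0$ and $\sigma=8/3$ now gives

$$n+3v+\tfrac p2\ge4,\qquad v\le k,\qquad p\le\tfrac{2k}3,\qquad n\le k+\frac{H_L}{\sinh H_Lr}. \tag{3.3}$$

### 3.2 Crossover from Lifshitz to AdS

Define $r_1$ by $W(r_1)=1$ if $\sigma>1$, and put $r_1=0$ otherwise. A bar will denote a step function that takes the Lifshitz value below $r_1$ and the AdS value above it:

$$(\bar n,\bar v,\bar p,\bar H,\bar W)=\begin{cases}\left(k,\,k,\,\frac{2k}3,\,H_L,\,\frac83\right),&r<r_1,\\ (1,\,1,\,0,\,4,\,0),&r>r_1.\end{cases}$$

We will use an elementary estimate. If $f'=-Af+S$ with $A\ge1$ on an interval starting at $r_i$, then on that interval

$$\int|f|\le|f(r_i)|+\int|S|. \tag{3.4}$$

**Lemma 2.** *The integrals of $|n-\bar n|$, $|v-\bar v|$ and $|p-\bar p|$ over $r\ge1$ are bounded uniformly in $\sigma$. Moreover,*

$$e^{kr_1}\asymp\Lambda,\qquad \ell\asymp Te^{(k-1)r_1},\qquad X_h\asymp T,\qquad e^{\phi_h}\asymp\Lambda^{-2/3}. \tag{3.5}$$

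*Proof.* We first bound $\int|W-\bar W|$. By (2.3),

$$3\int_0^{r_1}\left(\tfrac83-W\right)=q(r_1)+\int_0^{r_1}Hq.$$

The right side is uniformly bounded, because $\int_0^{r_1}q\le\ln\frac83$, $H\le4+1/r$ and $q\le\min(2k,8r)$.

For $r\ge\max(r_1,1)$ we have $q'\ge5-5q$. So $q\ge\frac12$ for $r\ge r_1+2$, and $\int_{r_1}^\infty W\le4$.

On either side of $r_1$,

$$\begin{aligned}(H-\bar H)'&=-(H+\bar H)(H-\bar H)-\tfrac12(W-\bar W),\\ (v-\bar v)'&=-H(v-\bar v)-\bar v(H-\bar H),\\ (p-\bar p)'&=-H(p-\bar p)-\bar p(H-\bar H)+W-\bar W,\end{aligned}$$

and $n$ obeys the same equation as $v$. Applying (3.4) to these equations in turn gives the integral bounds.

On $[0,1]$ the functions $n-1/r$, $v$ and $p$ are uniformly bounded by Lemma 1. Integration then gives

$$\ln\frac\ell T=(k-1)r_1+O(1),\qquad \ln\frac{X_h}{T}=O(1),\qquad \phi_h=-\tfrac23kr_1+O(1).$$

Finally, $a^2=\sigma X_h^2e^{-3\phi_h}\asymp\sigma T^2e^{2kr_1}$. Since $r_1=0$ for $\sigma\le1$, this gives $e^{kr_1}\asymp\Lambda$. ∎

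As $\sigma\to8/3$ we have $r_1\to\infty$. So $a/T$ runs once through $[0,\infty)$, and Lemma 1 may be read as a statement about $a$.

## 4 Holographic Description of the CME

Write $d\Omega_5^2=d\theta^2+\cos^2\theta\,d\Omega_3^2+\sin^2\theta\,d\varphi^2$. Following [4, 9], the D7-branes wrap the $S^3$ and have the profile $\theta(r)$ and $\varphi=\omega t+\varphi(r)$, with $\omega=2\mu_5$. They carry the field $B$ and a gauge potential $A(r)$ along it. Up to normalization, the DBI and Wess–Zumino terms give

$$\mathcal L=-w\cos^3\theta\sqrt{\Big(1-\frac{\omega^2\sin^2\theta}{N^2}\Big)\Big(1+\theta'^2+\frac{A'^2}{Z}\Big)+\varphi'^2\sin^2\theta}\;-\;B\omega A'\cos^4\theta, \tag{4.1}$$

where

$$w=NX^3e^{\phi/2}\sqrt{1+B^2/G^2},\qquad (G,Z)=\begin{cases}(X^2,\;e^\phi X^2),&B\perp z,\\ (e^{\phi/2}X^2,\;X^2),&B\parallel z.\end{cases}$$

The last term of (4.1) comes from the five-form flux on $S^5$ and contains no dilaton. Lemma 2 gives the scalings of $G_h$ and $\Sigma_h$ quoted in section 1.

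The conserved momentum $\beta=\partial\mathcal L/\partial A'$ determines the current through $J/J_0=-\beta/(B\omega)$ [4]. To first order in $\omega$ the profile $\theta$ is the static one, and

$$\beta=-\frac{w\cos^3\theta\,A'}{Z\sqrt{1+\theta'^2}}-B\omega\cos^4\theta. \tag{4.2}$$

For a regular gauge field the first term vanishes at the inner end of the brane. We extend an ME by $\theta=\pi/2$ below its tip. Then in all cases

$$\kappa=\cos^4\theta_h. \tag{4.3}$$

This is the $\omega\to0$ limit of the worldvolume horizon formula of [4].

The static free energy and the mass are

$$F=\int wL\,dr,\qquad L=\cos^3\theta\sqrt{1+\theta'^2},\qquad m=\ell\hat m,\qquad \hat m=\lim_{r\to\infty}e^r\sin\theta.$$

With $\theta'=-\tan\gamma$, the equation of motion is

$$(\sin\gamma)'+K\sin\gamma=3\tan\theta\cos\gamma. \tag{4.4}$$

The background enters only through

$$K=\frac{w'}{w}=n+3v+\frac p2-\frac{gB^2}{G^2+B^2}>0,\qquad g=\frac{G'}{G}. \tag{4.5}$$

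Here $g=2v$ for $B\perp z$ and $g=2v+p/2$ for $B\parallel z$. In both cases $0<g\le7k/3<5/2$.

Equation (4.4) can have several solutions with the same mass. Call an embedding *minimal* if no deformation within a bounded range of $r$ lowers $F$, the inner end being free to move. Appendix A proves three facts:

- A minimal embedding exists for each $m>0$.
- The minimal embeddings are exactly those of lowest renormalized free energy.
- They solve (4.4), with $\theta>0$ and $0<\gamma<\pi/2$ away from the inner end.

If several minimal embeddings coexist, our statements hold for each of them.

## 5 Analytic Results for the CME

### 5.1 Transverse or vanishing field

The equilibrium embedding can jump at a first order transition, so differentiating along a branch of solutions is not enough. We compare minimizers directly. Exchanging segments of minimizing curves is a classical device [12]. Here the two curves minimize different functionals, which requires an extra step.

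**Lemma 3.** *Let $\theta_1,\theta_2$ be minimal for the weights $w_1,w_2$. Suppose that $K_2\ge K_1$ and $0<\hat m_2<\hat m_1$. Then $\theta_2\le\theta_1$ everywhere. If also $K_2>K_1$ for $r>0$ and $\theta_1(0)<\pi/2$, then $\theta_2(0)<\theta_1(0)$.*

*Proof.* Suppose that $\theta_2>\theta_1$ somewhere. The opposite inequality holds at large $r$, so there is a bounded maximal interval $I=(r_-,r_+)$ on which $\theta_2>\theta_1$. The curves meet at $r_+$, and also at $r_-$ unless $r_-=0$. For $s\in I$ define

$$D(s)=\int_s^{r_+}w_1(L_2-L_1)\,dr,\qquad \tilde\theta(r)=\begin{cases}\max\{\theta_1(r),\theta_2(s)\},&r\le s,\\ \theta_2(r),&s\le r\le r_+,\\ \theta_1(r),&r\ge r_+.\end{cases}$$

The curve $\tilde\theta$ is continuous. On $r\le s$ it either equals $\theta_1$, or is constant and larger than $\theta_1$. In both cases $\tilde L\le L_1$ there. Minimality of $\theta_1$ therefore forces $D(s)\ge0$.

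The ratio $\varrho=w_2/w_1$ is positive and non-decreasing. Integration by parts gives

$$\int_Iw_2(L_2-L_1)\,dr=\varrho(r_-)D(r_-)+\int_I\varrho'D\,dr\ge0.$$

So replacing $\theta_2$ by $\theta_1$ on $I$ produces another minimal curve for $w_2$. This curve solves (4.4) and agrees with $\theta_2$ beyond $r_+$. By uniqueness it equals $\theta_2$, a contradiction.

For the strict statement, put $E=w_1(\sin\gamma_2-\sin\gamma_1)$. By (4.4),

$$E'/w_1=3\tan\theta_2\cos\gamma_2-3\tan\theta_1\cos\gamma_1-(K_2-K_1)\sin\gamma_2.$$

This is negative wherever $E\ge0$. Since $E\to0$ at the horizon, $E<0$ for all $r>0$. Thus the non-negative function $\theta_1-\theta_2$ is strictly decreasing, and it is positive at $r=0$. ∎

Taking $w_1=w_2$ shows that $\kappa$ is non-increasing in $m$. In particular $\kappa>0$ for every $m<m_c$.

**Proof of Result 1.** For a transverse or vanishing field, (4.5) becomes

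$$K=n+v+\frac p2+\frac{2vX^4}{X^4+B^2}.$$

By Lemma 1 every term increases strictly with $a$, while $\hat m=m/\ell$ decreases strictly. Lemma 3 and (4.3) then give the claim for $\kappa$.

Lemma 3 also shows that $m_c/\ell$ is non-decreasing in $a$. Since $\ell$ increases strictly, so does $m_c$ wherever it is positive. It is finite, because $K$ decreases with $|B|$ and so $m_c$ is at most its value at $B=0$, which is bounded in the next subsection. ∎

At $B=0$, $m_c$ is the threshold for meson melting. The argument thus also proves the trend found numerically in [11].

### 5.2 Scaling with the anisotropy

Let $|B|\le G_h/2$, with either orientation. Since $G$ increases with $r$, the last term in (4.5) is smaller than $1/2$. Its integral over $r$ is $\frac12\ln(1+B^2/G_h^2)$. By (3.3) and Lemma 2,

$$\frac72<K\le5+\frac1r,\qquad \int_1^\infty|K-\bar K|\,dr\le C. \tag{5.1}$$

Here $\bar K=13k/3$ below $r_1$ and $\bar K=4$ above it, and $C$ denotes a numerical constant.

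Consider a minimal embedding with inner end at $r_0\ge0$. Set $\zeta=-(\ln\sin\theta)'>0$. Then (4.4) becomes

$$\zeta'=3-K\zeta+\zeta^2+\zeta^2(4-K\zeta)\tan^2\theta. \tag{5.2}$$

Note that $\zeta\tan^2\theta\,dr=\tan\theta\,|d\theta|$. We estimate $\zeta$ in three steps.

**Upper bound: $\zeta\le3/2$.** At $\zeta=3/2$, equation (5.2) gives $\zeta'<0$. So if $\zeta>3/2$ at some point, this inequality holds all the way in to $r_0$.

For a BE with $\theta_h<\pi/2$ this is impossible, since integrating (4.4) from the horizon gives $\gamma=O(r)$. If instead $\theta\to\pi/2$ at $r_0$, then (5.2) gives

$$(1/\zeta)'\ge-1+\tfrac56\,\zeta\tan^2\theta.$$

The integral of the right side diverges at $r_0$. This contradicts $0<1/\zeta<2/3$.

**Lower bound.** Let $\zeta_0=(r-r_0)/[1+5(r-r_0)]$. Wherever $\zeta\le\zeta_0$, we have $K\zeta\le1$ and hence $\zeta'\ge2>\zeta_0'$. Therefore $\zeta\ge\zeta_0$ everywhere.

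It follows that $\theta(r_0+1)$ stays a fixed distance below $\pi/2$. The last term of (5.2) is then absolutely integrable over $r\ge r_0+1$, with integral at most $-C\ln\cos\theta(r_0+1)$. This is uniformly bounded.

**Comparison with the fixed points.** Let $\bar\zeta$ be the smaller root of $3-\bar K\bar\zeta+\bar\zeta^2=0$. It equals $1$ above $r_1$. Below $r_1$, using $12=11k^2$,

$$\bar\zeta=k\,\frac{13-\sqrt{70}}6=k(1-\nu).$$

On either side of $r_1$,

$$(\zeta-\bar\zeta)'=-(K-\zeta-\bar\zeta)(\zeta-\bar\zeta)-\bar\zeta(K-\bar K)+\zeta^2(4-K\zeta)\tan^2\theta,$$

and $K-\zeta-\bar\zeta\ge1$. Estimate (3.4) on $r\ge r_0+1$, together with the upper bound on $\zeta$, gives $\int_{r_0}^\infty|\zeta-\bar\zeta|\le C$.

**Proof of Result 2.** By the definition of $\zeta$,

$$\ln\hat m=\ln\sin\theta(r_0)+r_0+\int_{r_0}^\infty(1-\zeta)\,dr.$$

Replacing $\zeta$ by $\bar\zeta$ changes this by $O(1)$. With (3.5) we obtain

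$$m\asymp T\Lambda^\nu\,\sin\theta(r_0)\,\exp\int_0^{r_0}\bar\zeta\,dr. \tag{5.3}$$

Thus every minimal BE has $m\asymp T\Lambda^\nu\sin\theta_h$, and every minimal ME has $m\ge T\Lambda^\nu/C$. A minimal embedding exists at each mass, so $m_c\asymp T\Lambda^\nu$. Finally, $1-\kappa=(1+\cos^2\theta_h)\sin^2\theta_h$, which gives (1.2). ∎

Lemma 1 gives $X_h\ge\pi T$. So for a transverse field with $|B|\le\pi^2T^2/2$, the current of a quark of any mass approaches the anomaly value as $a\to\infty$.

### 5.3 Critical field and the longitudinal case

A strong magnetic field breaks chiral symmetry on the brane [13]. The mechanism we use is the familiar infrared violation of the Breitenlohner–Freedman bound, as in [14]. We need a nonlinear version that is uniform in $a$.

**Proof of Result 3.** Suppose that $|B|\ge3e^{18}G_h$. We make no attempt to optimize this constant. On $1\le r\le7$ we have $G\le|B|/3$, and (3.3) gives

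$$K\le n+v+\frac p2+\frac g{10}\le\frac{11}{10}\cdot\frac{7k}3+\frac{H_L}{\sinh H_L}<3.$$

Assume that a minimal embedding has $\theta<\pi/2$ throughout this interval. Define $j=\sin\gamma/\sin\theta$ and $l=\cos\gamma/\cos\theta$. From (4.4),

$$j'=3l-Kj+\frac{j^2}l\ \ge\ 3l-3j+\frac{j^2}l\ \ge\ \max\left\{\frac{3l}4,\ \frac{j^2}{4l}\right\}.$$

The last step follows by completing the square in two ways.

If $j\le1$, then $l\ge1$ and $j'\ge3/4$. If $j\ge1$, then $l\le1$ and $j'\ge j^2/4$. So $j$ diverges within a distance $\frac43+4<6$. This is impossible, because $j\le1/\sin\theta$ and $\theta>0$.

Every minimal embedding is therefore an ME, and $\kappa=0$ for all $m>0$. Together with Result 2,

$$\tfrac12G_h\le B_c\le3e^{18}G_h.$$

Lemma 2 now gives (1.3). ∎

The rise of $B_c^\parallel$ with $a$ seen in [10] thus cannot continue indefinitely. At large $a$, a longitudinal field removes the equilibrium CME even in the limit $m\to0^+$.

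For heavy quarks in a weak longitudinal field, Results 2 and 3 imply re-entrant behaviour. The current is absent at small anisotropy. It is present in the window

$$C\,(m/T)^{1/\nu}<\Lambda<C^{-1}\,(T^2/|B|)^3,$$

and it is absent again for $\Lambda>C(T^2/|B|)^3$.

### 5.4 Large axial chemical potential

We now keep $\omega>0$ arbitrary, work to first order in $B$, and expand in $m$. At leading order $\Phi=\theta e^{i\varphi}$ obeys

$$(w\Phi')'+w\left(3+\frac{\omega^2}{N^2}\right)\Phi=0,\qquad w=N\Sigma,\qquad \Sigma=X^3e^{\phi/2}. \tag{5.4}$$

We impose the usual ingoing condition, which is regularity on the future horizon.

Through order $m^2$, (4.1) gives $\beta=-wA'/Z-B\omega(1-2|\Phi|^2)$. Regularity of $A$ at the horizon then yields

$$J/J_0=1-2|\Phi_h|^2. \tag{5.5}$$

Appendix B shows that, as $\omega\to\infty$ in a fixed background,

$$|\Phi_h|^2=\frac{\pi m^2\omega}{2\Sigma_h}\Big(1+O(\omega^{-1})\Big). \tag{5.6}$$

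With $\omega=2\mu_5$ this is (1.4). Lemma 1 shows that $\Sigma_h$ decreases with $a$, which completes Result 4. For any $a_1<a_2$ and all sufficiently large $\mu_5$, the order $m^2$ term reduces the current more at $a_2$ than at $a_1$.

As a check, we integrate (3.2) about $\sigma=0$. This gives

$$\delta(p-6y)=\frac{(\cosh2r-1)^2}{\cosh2r\,\sinh4r},\qquad \Sigma_h=(\pi T)^3\left[1-\frac{2\ln2-1}{8}\Big(\frac a{\pi T}\Big)^2+\dots\right].$$

The same coefficient follows from $\Sigma_h=e^{-\phi_h/4}u_h^{-3}$ and the high temperature expansions of $\phi_h$ and $u_h$ in [7].

## 6 Conclusion

We have determined analytically how anisotropy affects the CME of massive quarks in the model of [9]. Our findings are as follows.

- In linear response to $\mu_5$, anisotropy enhances the current for every mass and every transverse or vanishing field. Below the critical field scale, the critical mass and the approach to the anomaly value are governed by the exponent $(\sqrt{70}-7)/6$.
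- For a longitudinal field, a large anisotropy removes the current, and the critical field falls as $T^{7/3}a^{-1/3}$.
- For light quarks at large $\mu_5$, the dependence on $a$ is reversed at every $a/T$.

Results 1–3 are exact in $m$ and $B$ but linear in $\mu_5$. Result 4 is perturbative in $m$ and $B$. We have not settled the regime where both $m$ and $\mu_5$ are finite.

All statements concern homogeneous probe embeddings in the background of [7]. That background has instabilities of its own, and at very large $a/T$ it gives way to another phase [7, 15]. The comparison in Lemma 3 uses only the weight $w$, so it may also be useful in other backgrounds.

## A Equilibrium Embeddings of the Probe Brane

The functional $F$ is the length of a curve in the metric $w^2\cos^6\theta\,(dr^2+d\theta^2)$. The curve runs inward to the edge of the strip, where $r=0$ or $|\theta|=\pi/2$.

**Finite cutoff.** Fix a starting point with $\theta>0$. Along any curve from it to the edge, replace $r$ by its running minimum and $\theta$ by the running maximum of $|\theta|$. Since $w$ is strictly increasing, this shortens the curve unless it is already monotone.

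Monotone curves have bounded Euclidean length. The Arzelà–Ascoli theorem and lower semicontinuity of length therefore give a shortest curve. In the interior it is a smooth geodesic. In outward Euclidean arc length it obeys

$$\dot r=\cos\gamma,\qquad\dot\theta=-\sin\gamma,\qquad\dot\gamma=3\tan\theta\cos\gamma-K\sin\gamma,$$

with $0\le\gamma\le\pi/2$. We have $\dot\gamma>0$ at $\gamma=0$ and $\dot\gamma<0$ at $\gamma=\pi/2$, so neither value occurs at an interior point. The same reasoning applies to the inner part of any minimal embedding, which proves the properties stated in section 4.

**Removing the cutoff.** Constants in the rest of this appendix may depend on the background, on $B$ and on $\hat m$. Put

$$\rho=e^r\cos\theta,\qquad Y=e^r\sin\theta,\qquad f=we^{-4r},\qquad ds^2=d\rho^2+dY^2.$$

Then $F=\int f\rho^3ds$, with $f\to\ell^4$ and $|f'(r)|\le Ce^{-2r}$. Since $f\rho^3$ vanishes at the inner end, the $Y$ equation integrates to

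$$f\rho^3\frac{dY}{ds}=\int\rho^3Ye^{-2r}f'\,ds. \tag{A.1}$$

On a monotone curve $\rho$ increases outward, $\rho\,dr\le d\rho$, and $ds\le e^r(dr+|d\theta|)$. The right side of (A.1) is thus bounded in modulus by $C\int\rho\,(dr+|d\theta|)\le C\rho$. Hence $|dY/d\rho|\le C\rho^{-2}$ beyond a fixed $\rho_0$, uniformly over these curves.

Take the shortest curve starting at $(\rho,Y)=(\rho_c,\hat m)$. By the last bound, $Y$ is uniformly bounded on $\rho_0\le\rho\le\rho_c$. Inserting this into (A.1) improves the estimate to

$$|dY/d\rho|\le C\rho^{-3}\ln\rho,\qquad |Y-\hat m|\le C\rho^{-2}\ln\rho. \tag{A.2}$$

As $\rho_c\to\infty$, a subsequence converges to a curve obeying (A.2). The distance to the edge is continuous and length is lower semicontinuous, so every inner part of the limit is again shortest. The limit is therefore a minimal embedding with the required mass.

**Free energy.** The bounds (A.2) are the standard near-boundary behaviour of a solution [11]. For two curves obeying them with the same $\hat m$, the integrands of $F$ at equal $\rho$ differ by $O(\rho^{-3}\ln^2\rho)$. The difference of their free energies thus converges, and the counterterms cancel in it.

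Interpolating from one curve to the other over $\rho_c\le\rho\le2\rho_c$ costs $O(\rho_c^{-2}\ln^2\rho_c)$, which tends to zero. So no competitor has lower renormalized free energy than a minimal embedding. Conversely, a curve that attains this lowest value is minimal, since a deformation lowering its $F$ would produce such a competitor.

## B The High Frequency Limit

Introduce $\tau=\int_r^\infty dr/N$ and $\Psi=\sqrt\Sigma\,\Phi$. Equation (5.4) becomes

$$-\partial_\tau^2\Psi+U\Psi=\omega^2\Psi,\qquad U=\frac{\partial_\tau^2\sqrt\Sigma}{\sqrt\Sigma}-3N^2.$$

The asymptotics of section 2 give $U=3/(4\tau^2)+O(1)$ as $\tau\to0$. At the horizon, $\tau\to\infty$, the potential decays exponentially. Hence $U_1=U-3/(4\tau^2)$ is integrable on $(0,\infty)$.

We use the standard Volterra estimate for perturbed Bessel operators (see, for example, [16]). For $U_1=0$, the ingoing solution of unit amplitude is $\Psi_0=\sqrt{\pi\omega\tau/2}\,H_1^{(2)}(\omega\tau)$. The full solution of unit amplitude satisfies

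$$\Psi(\tau)=\Psi_0(\tau)+\int_\tau^\infty\mathcal G(\tau,\tau')U_1(\tau')\Psi(\tau')\,d\tau',$$

where $\mathcal G$ is the Green function for $U_1=0$.

Put $b(x)=1+x^{-1/2}$. The bounds $|\sqrt x\,J_1(x)|\le Cb^{-3}$ and $|\sqrt x\,Y_1(x)|\le Cb$ on the Bessel functions give

$$|\mathcal G(\tau,\tau')|\le\frac{C}{\omega}\,\frac{b(\omega\tau)}{b(\omega\tau')}\qquad(\tau'\ge\tau).$$

Iterating the integral equation yields

$$|\Psi-\Psi_0|\le C\,b(\omega\tau)\left(e^{C\|U_1\|_1/\omega}-1\right).$$

So as $\tau\to0$, $|\Psi|\simeq\sqrt{2/(\pi\omega\tau)}\,\big(1+O(\omega^{-1})\big)$.

The physical solution has $|\Phi|\simeq m\tau$ and $\Sigma\simeq\tau^{-3}$ near the boundary, that is, $|\Psi|\simeq m\tau^{-1/2}$. Rescaling to this normalization gives $\Sigma_h|\Phi_h|^2=\frac\pi2m^2\omega\big(1+O(\omega^{-1})\big)$, which is (5.6).

## References

[1] K. Fukushima, D. E. Kharzeev and H. J. Warringa, *The Chiral Magnetic Effect*, arXiv:0808.3382.

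[2] A. Karch and E. Katz, *Adding flavor to AdS/CFT*, hep-th/0205236.

[3] D. Mateos, R. C. Myers and R. M. Thomson, *Holographic Phase Transitions with Fundamental Matter*, hep-th/0605046.

[4] C. Hoyos, T. Nishioka and A. O'Bannon, *A Chiral Magnetic Effect from AdS/CFT with Flavor*, arXiv:1106.4030.

[5] S. Nakamura and K. Tanaka, *A Consistent Holographic Analysis of Anomaly-induced Charge Transport in the D3/D7 Model*, arXiv:2602.21769.

[6] M. Matsumoto, M. Mirjalali and A. Vahedi, *Nonlinear response of the chiral magnetic effect in the D3/D7 holographic model*, arXiv:2605.16931.

[7] D. Mateos and D. Trancanelli, *The anisotropic N=4 super Yang-Mills plasma and its instabilities*, arXiv:1105.3472; *Thermodynamics and Instabilities of a Strongly Coupled Anisotropic Plasma*, arXiv:1106.1637.

[8] T. Azeyanagi, W. Li and T. Takayanagi, *On String Theory Duals of Lifshitz-like Fixed Points*, JHEP 06 (2009) 084.

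[9] M. Ali-Akbari and S. F. Taghavi, *Chiral Magnetic Effect in the Anisotropic Quark-Gluon Plasma*, arXiv:1408.6361.

[10] M. Ali-Akbari and H. Ebrahim, *Chiral Symmetry Breaking: To Probe Anisotropy and Magnetic Field in QGP*, arXiv:1309.4715.

[11] D. Ávila, D. Fernández, L. Patiño and D. Trancanelli, *Thermodynamics of anisotropic branes*, arXiv:1609.02167.

[12] H. M. Morse, *A fundamental class of geodesics on any closed surface of genus greater than one*, Trans. Amer. Math. Soc. 26 (1924) 25.

[13] V. G. Filev, C. V. Johnson, R. C. Rashkov and K. S. Viswanathan, *Flavoured large N gauge theory in an external magnetic field*, hep-th/0701001.

[14] K. Jensen, A. Karch, D. T. Son and E. G. Thompson, *Holographic Berezinskii-Kosterlitz-Thouless Transitions*, arXiv:1002.3159.

[15] E. Banks and J. P. Gauntlett, *A new phase for the anisotropic N=4 super Yang-Mills plasma*, arXiv:1506.07176.

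[16] A. Kostenko and G. Teschl, *Spectral Asymptotics for Perturbed Spherical Schrödinger Operators and Applications to Quantum Scattering*, arXiv:1205.5049.
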